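\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ra}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an},\mathrm{exp}}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the tameness of zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize zonoids among centrally symmetric convex bodies by the sign of the integral of the support function against an explicit semialgebraic kernel. This gives a short proof of the theorem of Lerario and Mathis that the zonoids of a globally subanalytic family form a set definable in $\Rae$.
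\end{abstract}

\maketitle

\section{Introduction}

Finite Minkowski sums of segments are called \emph{zonotopes}, and their limits in the Hausdorff metric are called \emph{zonoids}. Every zonoid has a center of symmetry. From dimension three on the converse fails, and the zonoid problem \cite{Bolker} asks how to recognize zonoids among centrally symmetric convex bodies.

Lerario and Mathis \cite{LM} studied this problem from the point of view of o--minimal geometry. Write $\Ra$ for the real field with restricted analytic functions, and $\Rae$ for its expansion by the exponential function. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[Lerario--Mathis]\label{thm:main}
Let $\{K_p\}_{p\in P}$ be a family of convex bodies definable in $\Ra$. Then $\{p\in P\mid K_p\text{ is a zonoid}\}$ is definable in $\Rae$.
\end{theorem}

\begin{remark}
The only earlier proof we know is that of \cite{LM}. It passes to bodies of revolution by a theorem of Lonke \cite{Lonke}, and inverts the cosine transform on distributions of one variable after a reduction to even dimension. It then decides whether the resulting distribution is non--negative, using a cell decomposition, second primitives on the cells, and an analysis of the Dirac terms at the endpoints.

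None of these steps is needed here. Apart from textbook facts on convex bodies and definable sets, we quote only the theorem on parametric integrals of subanalytic functions (Theorem \ref{thm:int}). This tool is also basic to \cite{LM}, where it is applied repeatedly and in the stronger form that allows logarithms in the integrand. We apply it once, to a subanalytic integrand.
\end{remark}

\begin{remark}
Our argument rests on one identity. The support function of an ellipsoid of revolution is the cosine transform of an algebraic function. If we differentiate this relation enough times with respect to the squared eccentricity $t$, the support function turns, after normalization, into a non--negative approximate identity as $t\to1$. The algebraic function turns into a semialgebraic kernel, and Fubini's theorem shows that testing against this kernel detects zonoids.
\end{remark}

\begin{remark}
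Several of the ideas are borrowed. Testing a support function against functions with non--negative cosine transform goes back to Weil \cite{Weil}. Writing a mollifier as the transform of a known kernel is the method of the approximate inverse, which was applied to the cosine transform in \cite{LRSS}. The generating measure of an ellipsoid is well known, see for instance \cite[Section 5]{MTY}, and degenerating ellipsoids serve as approximate identities in the theory of intersection bodies \cite{GW,GZ}. The plan of quantifying over a direction and appealing to an integration theorem comes from \cite{LM}. Our contribution is the criterion of Proposition \ref{prop:criterion}, whose test functions form a single semialgebraic family.
\end{remark}

\section{Preliminaries}

\subsection{Zonoids}
A \emph{convex body} is a non--empty compact convex set $K\subset\R^{n+1}$, possibly with empty interior. We assume $n\geq1$, since on the line every convex body is a segment. We write $\mathrm{d}u$ for the surface measure on the unit sphere $S^n$, and
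\[
h_K(y):=\max_{x\in K}\ip{x}{y},\qquad y\in\R^{n+1},
\]
for the \emph{support function} of $K$. Hausdorff convergence of convex bodies is the same as uniform convergence of their support functions on $S^n$ \cite[Section 1.8]{Schneider}.

By definition, the class of zonoids is closed under translations and Hausdorff limits. A convex body $K$ is a zonoid centered at the origin if and only if
\begin{equation}\label{eq:zonoid}
h_K(u)=\int_{S^n}|\ip{x}{u}|\dd\mu(x)
\end{equation}
for some finite, even, non--negative Borel measure $\mu$ on $S^n$ \cite[Theorem 3.5.3]{Schneider}. Every such $\mu$ defines a zonoid, because the right hand side of \eqref{eq:zonoid}, called the \emph{cosine transform} of $\mu$, is sublinear in $u$.

\subsection{o--minimal structures and tameness}
We refer to \cite{DM} for background. Sets and functions definable in $\Ra$ will be called \emph{subanalytic}; they include the semialgebraic ones. A family $\{K_p\}_{p\in P}$ of convex bodies is \emph{subanalytic} if $P$ and $\{(p,x)\mid p\in P,\ x\in K_p\}$ are subanalytic sets. In that case $(p,y)\mapsto h_{K_p}(y)$ is subanalytic, since a maximum is expressed by a first order formula.

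A function on a subanalytic set is \emph{constructible} if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. Such a function is definable in $\Rae$. The next result is due to Comte, Lion and Rolin \cite{CLR}; it is also the special case of \cite[Theorem 1.3]{CM} in which the integrand has no logarithms.

\begin{theorem}\label{thm:int}
Let $X$ be a subanalytic set and let $G:X\times\R^d\to\R$ be a subanalytic function, with $G(\xi,\cdot)$ Lebesgue integrable for each $\xi\in X$. Then $\xi\mapsto\int_{\R^d}G(\xi,y)\dd y$ is constructible on $X$.
\end{theorem}

\subsection{Integral transforms}
Fix an integer $m$ with $2m\geq n+1$.

\begin{definition}
For $t\in(0,1)$ and $z\in[-1,1]$ we set
\begin{gather*}
a_t(z):=\frac{1}{\sqrt{1-t}}\left(1+\frac{tz^2}{1-t}\right)^{-\frac{n+2}{2}},\\
q_t(z):=-\frac{\partial^m}{\partial t^m}a_t(z),\qquad
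k_t(z):=\frac{z^{2m}}{(1-tz^2)^{m-\frac12}}.
\end{gather*}
\end{definition}

These functions are even in $z$, and they are smooth and semialgebraic in $(t,z)$. Moreover $k_t\geq0$. We first compute the cosine transform of $q_t$.

\begin{lemma}\label{lem:identity}
There is a constant $C=C(n,m)>0$ such that, for all $x,e\in S^n$ and $t\in(0,1)$,
\begin{equation}\label{eq:identity}
\int_{S^n}|\ip{x}{u}|\,q_t(\ip{u}{e})\dd u=C\,k_t(\ip{x}{e}).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=A_{e,t}$ be the symmetric linear map that multiplies $e$ by $\sqrt{1-t}$ and is the identity on $e^\perp$. For $x,u\in S^n$ we have
\[
\|Ax\|=\sqrt{1-t\ip{x}{e}^2},\qquad
a_t(\ip{u}{e})=\frac{\|A^{-1}u\|^{-(n+2)}}{\det A}.
\]
If $B$ is the unit ball, then $AB=\{ru\mid u\in S^n,\ 0\leq r\leq\|A^{-1}u\|^{-1}\}$. For $h:\R^{n+1}\to\R$ continuous and positively homogeneous of degree one, polar coordinates on $AB$ and on $B$ therefore give
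\begin{equation}\label{eq:polar}
\begin{aligned}
\int_{S^n}h(u)\,a_t(\ip{u}{e})\dd u
&=\frac{n+2}{\det A}\int_{AB}h(y)\dd y\\
&=(n+2)\int_B h(Ay)\dd y=\int_{S^n}h(Au)\dd u.
\end{aligned}
\end{equation}
Take $h=|\ip{x}{\cdot}|$, so that $h(Au)=|\ip{Ax}{u}|$. By rotation invariance the last integral equals $c\|Ax\|$, with $c=c(n)>0$. Hence
\[
\int_{S^n}|\ip{x}{u}|\,a_t(\ip{u}{e})\dd u=c\sqrt{1-t\ip{x}{e}^2}.
\]
Now apply $-\partial^m/\partial t^m$ to both sides. We may differentiate under the integral sign, as $a_t(z)$ is smooth and $S^n$ is compact. The result is \eqref{eq:identity}, with $C=\frac c2\prod_{j=1}^{m-1}\left(j-\frac12\right)$.
\end{proof}

Next we check that $k_t$, once normalized, is an approximate identity for even functions. Put $M_t:=\int_{S^n}k_t(\ip{x}{u})\dd u$. This number is positive and does not depend on $x\in S^n$.

\begin{lemma}\label{lem:approx}
If $f:S^n\to\R$ is even and continuous then, uniformly in $x\in S^n$,
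\[
\lim_{t\to1}\frac{1}{M_t}\int_{S^n}f(u)\,k_t(\ip{x}{u})\dd u=f(x).
\]
\end{lemma}

\begin{proof}
The function $k_t(z)$ is non--decreasing in $t$. Writing $\ip{x}{u}=\cos\theta$, we get by monotone convergence
\[
\lim_{t\to1}M_t=\vol(S^{n-1})\int_0^\pi(\cos\theta)^{2m}(\sin\theta)^{n-2m}\dd\theta=+\infty,
\]
because $n-2m\leq-1$. Let $\varepsilon>0$. As $f$ is even and uniformly continuous, there is $\delta>0$ such that $|f(u)-f(x)|\leq\varepsilon$ whenever $1-\ip{x}{u}^2<\delta$. For all other pairs $(x,u)$ we have $k_t(\ip{x}{u})\leq\delta^{\frac12-m}$ for every $t$. Consequently
\[
\frac1{M_t}\int_{S^n}|f(u)-f(x)|\,k_t(\ip{x}{u})\dd u
\leq\varepsilon+\frac{2\|f\|_\infty\vol(S^n)\,\delta^{\frac12-m}}{M_t}.
\]
The last term is independent of $x$ and tends to zero as $t\to1$.
\end{proof}

For a convex body $K\subset\R^{n+1}$ we now define a continuous function on $S^n\times(0,1)$ by
\[
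F_K(e,t):=\int_{S^n}h_K(u)\,q_t(\ip{u}{e})\dd u.
\]

\begin{proposition}\label{prop:criterion}
A centrally symmetric convex body $K\subset\R^{n+1}$ is a zonoid if and only if $F_K(e,t)\geq0$ for all $e\in S^n$ and $t\in(0,1)$.
\end{proposition}

\begin{proof}
Translating $K$ adds a linear function to $h_K$. This does not change $F_K$, because $q_t$ is even. We may thus assume that $K$ is centered at the origin, so that $h_K$ is even.

If $K$ is a zonoid, then \eqref{eq:zonoid}, Fubini's theorem and \eqref{eq:identity} give
\[
F_K(e,t)=C\int_{S^n}k_t(\ip{x}{e})\dd\mu(x)\geq0.
\]

Conversely, suppose that $F_K\geq0$. For each $t$ the measure $(CM_t)^{-1}F_K(e,t)\dd e$ is finite, even and non--negative, so it defines a zonoid $Z_t$. By Fubini's theorem and \eqref{eq:identity}, with the roles of $u$ and $e$ exchanged, we have for $x\in S^n$
\begin{align*}
h_{Z_t}(x)
&=\frac1{CM_t}\int_{S^n}h_K(u)\left(\int_{S^n}|\ip{x}{e}|\,q_t(\ip{e}{u})\dd e\right)\mathrm{d}u\\
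&=\frac1{M_t}\int_{S^n}h_K(u)\,k_t(\ip{x}{u})\dd u.
\end{align*}
By Lemma \ref{lem:approx}, $h_{Z_t}\to h_K$ uniformly on $S^n$ as $t\to1$. Thus $K$ is a Hausdorff limit of zonoids, and hence a zonoid.
\end{proof}

\begin{remark}
The criterion has a geometric meaning. By \eqref{eq:polar} with $h=h_K$, the function $-F_K(e,t)$ is a positive constant times the $m$-th derivative in $t$ of the mean width of $A_{e,t}K$. In $\R^3$ and $\R^4$ we can take $m=2$. In these dimensions, then, a centrally symmetric body $K$ is a zonoid exactly when the mean width of $A_{e,t}K$ is a concave function of $t\in(0,1)$ for every direction $e$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We prove the following more precise statement. It shows that the set of zonoids is defined by a first order formula involving only subanalytic sets and one constructible function. In particular this set is log--analytic in the sense of \cite[Section 3]{LM}.

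\begin{theorem}
Let $\{K_p\}_{p\in P}$ be a subanalytic family of convex bodies in $\R^{n+1}$, and let $\ZZ(P)$ be the set of those $p\in P$ for which $K_p$ is a zonoid. There are a subanalytic set $P_0\subset P$ and a constructible function $\Phi$ on $P\times S^n\times(0,1)$ such that
\begin{equation}\label{eq:formula}
\ZZ(P)=\{p\in P_0\mid \Phi(p,e,t)\geq0\ \text{ for all }(e,t)\in S^n\times(0,1)\}.
\end{equation}
In particular, $\ZZ(P)$ is definable in $\Rae$.
\end{theorem}

\begin{proof}
Let $P_0$ be the set of $p\in P$ such that $K_p$ is centrally symmetric. It is subanalytic, being defined by the formula
\[
\exists v\ \forall x\quad(x\in K_p\Rightarrow 2v-x\in K_p).
\]
Set $\Phi(p,e,t):=F_{K_p}(e,t)$. Since zonoids are centrally symmetric, \eqref{eq:formula} follows from Proposition \ref{prop:criterion}. In polar coordinates we see that
\[
\Phi(p,e,t)=(n+2)\int_{0<\|y\|\leq1}h_{K_p}(y)\;q_t\!\left(\frac{\ip{y}{e}}{\|y\|}\right)\mathrm{d}y.
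\]
Extend the integrand by zero to all $y\in\R^{n+1}$. It is a subanalytic function of $(p,e,t,y)$, and for each fixed $(p,e,t)$ it is bounded and has compact support. By Theorem \ref{thm:int}, $\Phi$ is constructible. Hence \eqref{eq:formula} is a first order definition of $\ZZ(P)$ in $\Rae$.
\end{proof}

\begin{remark}
If zonoids are required to be centered at the origin, as in \cite[Section 2.1]{LM}, the same proof applies with $v=0$ in the definition of $P_0$.
\end{remark}

\end{document}
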